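# A short proof of uniqueness for the magnetotelluric inverse problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Assylbekov and de Hoop that the impedance map determines conductivity and permeability. It rests on one identity of vector calculus and one estimate for Fourier series, and it covers the full isotropic Maxwell system. A separate last section proves their local-data theorem without its symmetry hypothesis.

## 1. Results and previous work

Let $\Omega\subset\mathbb R^3$ be a bounded $C^{1,1}$ domain with outer normal $\nu$. The magnetotelluric equations are
$$\nabla\times H=\sigma E,\qquad \nabla\times E=i\omega\mu H .$$
Let $TH^{1/2}_{\rm Div}$ be the space of tangential $H^{1/2}$ fields on $\partial\Omega$ with surface divergence in $H^{1/2}$. At a nonresonant frequency $\omega>0$, each $f\in TH^{1/2}_{\rm Div}$ determines a unique $H^1$ solution with $\nu\times H=f$. The impedance map is $\Lambda f=\nu\times E$. The main theorem of [1] is the following.

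**Theorem 1.** *Let $\sigma_j,\mu_j\in C^2(\overline\Omega)$, $j=1,2$, be positive, and suppose that $\sigma_1-\sigma_2$ and $\mu_1-\mu_2$ vanish on $\partial\Omega$ with their derivatives of order at most two. If $\omega$ is nonresonant for both pairs and $\Lambda_1=\Lambda_2$, then $\sigma_1=\sigma_2$ and $\mu_1=\mu_2$.*

It costs nothing to prove a more symmetric statement. A *medium* is a pair $s=e^\alpha$, $t=e^\beta$ with complex-valued $\alpha,\beta\in W^{2,\infty}$. Its Maxwell system is
$$\nabla\times H=s^2E,\qquad \nabla\times E=t^2H .$$

**Theorem 2.** *Consider two media on a bounded Lipschitz domain $\Omega$ such that $\alpha_1-\alpha_2$, $\beta_1-\beta_2$ and their gradients vanish on $\partial\Omega$. Suppose that every $H^1$ solution for the first medium has the same traces $\nu\times E$, $\nu\times H$ as some $H^1$ solution for the second. Then $s_1=s_2$ and $t_1=t_2$.*

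Theorem 1 follows by taking $s=\sqrt\sigma$ and $t=e^{i\pi/4}\sqrt{\omega\mu}$. Indeed, $\nu$ is Lipschitz, so every $H^1$ solution satisfies $\operatorname{Div}(\nu\times H)=-\sigma\,\nu\cdot E\in H^{1/2}$. Thus $\nu\times H$ lies in the domain of the impedance maps, and $\Lambda_1=\Lambda_2$ supplies the second solution.

### Previous proofs

The argument in [1] uses a system with first-order terms, mollified coefficients, transport equations, and weighted estimates for three derivatives of the amplitudes.

For positive permittivity, uniqueness is due to Ola, Päivärinta and Somersalo [9], building on Sylvester and Uhlmann [12]. Ola and Somersalo [10] simplified the proof. Their method was streamlined in [2, 8], and extended to $C^1$ coefficients by Caro and Zhou [3] and to Lipschitz coefficients by Pichler [11]. Its algebra also applies at zero permittivity when $\sigma>0$. It is the simplest earlier route to Theorem 1 that I know. As described in [8, Introduction], it proceeds as follows.

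1. Add two scalar unknowns and rescale, obtaining an $8\times8$ Dirac system.
2. Factor matrix Schrödinger operators into Dirac operators, and construct exponentially growing solutions.
3. Prove that the added scalars vanish for suitable amplitudes.
4. Derive an integral identity and insert two families of such solutions.
5. Apply a unique continuation theorem for a semilinear system.

### What is new

We use a single identity for Hertz potentials in two ways. Read forwards, it solves Maxwell's equations with a source. Read backwards, it shows that every rescaled solution satisfies a Schrödinger equation. We then drive both unknown media and a constant medium by *the same exterior source*, and subtract the three equations.

This removes the Dirac system, the added scalars and the proof that they vanish. A harmonic exponential replaces the second family of solutions, and no boundary integral identity is needed. Existence, asymptotics and unique continuation all come from one elementary estimate. The only outside tools are Fourier series, basic facts about Sobolev spaces, and interior regularity for $\Delta$.

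Several ingredients are classical. The rescaling and the final functions $q,p$ are those of [9, 10], and the matrix $V^T$ below is, up to normalization, a block of a potential in [2, Section 1]. Related six-component reductions occur in electromagnetic theory [13] and in spectral theory [4]. Lemma B is Hähner's shifted-lattice estimate [5]. We do not attempt the low regularity of [3, 11].

Sections 2 and 3 contain the entire proof of Theorem 2.

## 2. Two lemmas

All dot products are bilinear. Given a medium on $\mathbb R^3$, put
$$\kappa=st,\qquad q=\frac{\Delta s}{s}-\kappa^2,\qquad p=\frac{\Delta t}{t}-\kappa^2 .$$
On pairs of vector fields define
$$M\binom EH=\binom{\nabla\times H-s^2E}{\nabla\times E-t^2H},\qquad S\binom EH=\binom{sE}{tH},$$
$$B\binom yz=\binom{\nabla\big(s^{-2}\nabla\cdot(sy)\big)+\kappa^2y/s+t^2\,\nabla\times(z/t)}{\nabla\big(t^{-2}\nabla\cdot(tz)\big)+\kappa^2z/t+s^2\,\nabla\times(y/s)},$$
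$$V\binom yz=\binom{(q-2\nabla^2\alpha)\,y+2\nabla\kappa\times z}{(p-2\nabla^2\beta)\,z+2\nabla\kappa\times y}.$$
Here $\nabla^2$ is the Hessian, so $V$ is a bounded $6\times6$ matrix function. In a constant medium, $B$ is Hertz's classical formula for the fields in terms of two vector potentials.

**Lemma A.** *For $Z\in H^2_{\rm loc}$,*
$$MBZ=S(-\Delta+V)Z. \tag{1}$$
*Consequently, if $U,F\in L^2_{\rm loc}$ and $MU=F$, then*
$$\int SU\cdot(-\Delta+V)\Phi=\int F\cdot B\Phi\qquad\text{for all }\Phi\in C_c^\infty(\mathbb R^3;\mathbb C^6). \tag{2}$$

*Proof.* By linearity and symmetry we may take $Z=(y,0)$. Put $\Pi=y/s$ and $g=2\nabla\alpha$. Then $BZ=(E,H)$ with
$$E=\nabla(\nabla\cdot\Pi+g\cdot\Pi)+\kappa^2\Pi,\qquad H=s^2\,\nabla\times\Pi .$$
Hence $\nabla\times E-t^2H=\nabla(\kappa^2)\times\Pi=2t\,\nabla\kappa\times y$, which is the second row of (1). Since $g$ is a gradient,
$$\nabla(g\cdot\Pi)=(g\cdot\nabla)\Pi+2(\nabla^2\alpha)\Pi+g\times(\nabla\times\Pi).$$
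Therefore
$$\begin{aligned}
s^{-2}\,\nabla\times H-E&=\nabla\times\nabla\times\Pi+g\times(\nabla\times\Pi)-E\\
&=-\Delta\Pi-(g\cdot\nabla)\Pi-2(\nabla^2\alpha)\Pi-\kappa^2\Pi\\
&=s^{-1}(-\Delta+q-2\nabla^2\alpha)(s\Pi),
\end{aligned}$$
which is the first row.

For (2), the fields making up $U$ and $B\Phi$ lie in $L^2_{\rm loc}$ together with their curls, and $B\Phi$ has compact support. Since the curl is symmetric, $\int U\cdot MB\Phi=\int MU\cdot B\Phi$. Now use (1). ∎

Let $K=(-\pi,\pi)^3$ and $\tau\ge1$. Let $X_\tau$ be the Hilbert space of scalar or vector functions $u\in L^2_{\rm loc}(\mathbb R^3)$ for which $e^{-(\tau+i/2)x_1}u$ is $2\pi\mathbb Z^3$-periodic, with norm
$$\|u\|=\|e^{-\tau x_1}u\|_{L^2(K)} .$$
Each function in $L^2(K)$ extends uniquely to an element of $X_\tau$. Differentiation and multiplication by periodic functions preserve the periodicity condition.

**Lemma B.** *For $f\in X_\tau$, the equation $\Delta u=f$ in $\mathbb R^3$ has exactly one solution $u=Gf$ in $X_\tau$. It lies in $H^2_{\rm loc}$ and satisfies $\|u\|\le\|f\|/\tau$.*

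*Proof.* The functions $e^{(\tau+i/2)x_1+ik\cdot x}$, $k\in\mathbb Z^3$, form an orthogonal basis of $X_\tau$. They are eigenfunctions of $\Delta$ with eigenvalues
$$m_k=\big(\tau+i(k_1+\tfrac12)\big)^2-k_2^2-k_3^2 .$$
We have $|\operatorname{Im}m_k|=\tau|2k_1+1|\ge\tau$, and $|m_k|\sim|k|^2$ as $|k|\to\infty$. Divide the Fourier coefficients of $f$ by $m_k$. ∎

## 3. Proof of Theorem 2

After a dilation, which multiplies all coefficients by one constant, $\overline\Omega$ lies in the open unit ball $D$. Extend $\alpha_1,\beta_1$ to $W^{2,\infty}$ functions with compact support in $D$. Set $\alpha_2=\alpha_1$ and $\beta_2=\beta_1$ outside $\Omega$. By the boundary hypothesis these extensions are also in $W^{2,\infty}$.

Fix $\xi\in\mathbb R^3$ and rotate coordinates so that $\xi=(0,0,r)$. Then extend both media periodically from $K$. Introduce a third medium $s_0=t_0=1$. Subscripts $j=0,1,2$ refer to these three media. Below, $\tau$ is large and $C$ is independent of $\tau$.

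**Step 1: one source for three media.** Put $\lambda=\sqrt{\tau^2+1}$. The plane wave
$$W=e^{\tau x_1+i\lambda x_2}\,\big((i\lambda/\tau,\,-1,\,0),\ (0,\,0,\,1/\tau)\big)$$
satisfies $M_0W=0$. Choose $\chi\in C_c^\infty(K)$ equal to $1$ on $D$. Let $U_0\in X_\tau$ equal $\chi W$ on $K$, and put
$$F=M_0U_0\in X_\tau .$$
Then $\|U_0\|\le C$. The source $F$ is smooth and vanishes on $D$ and its periodic translates. Outside these balls the three media coincide.

By Lemma B, $I-GV_1$ is invertible on $X_\tau$ for large $\tau$. So there is $Z\in X_\tau$ with $Z=G(V_1Z-F)$. It lies in $H^2_{\rm loc}$ and solves $(-\Delta+V_1)Z=F$. By (1), the field $U_1=B_1Z\in X_\tau$ satisfies
$$M_1U_1=S_1F=F .$$

By (2), $\Delta(S_1U_1)=V_1^TS_1U_1\in L^2$ in $D$. Interior regularity gives $U_1\in H^2(\Omega)$. The hypothesis now provides a solution for the second medium in $\Omega$ with the same tangential traces as $U_1$. Let $U_2\in X_\tau$ equal that solution in $\Omega$ and equal $U_1$ in $K\setminus\Omega$. Since the tangential traces match, taking curls produces no surface term. Thus
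$$M_jU_j=F\qquad(j=0,1,2).$$

**Step 2: subtract the equations.** Put $u_j=S_jU_j$. The right side of (2) is the same for all three media. Hence, in $\mathbb R^3$,
$$\Delta(u_j-u_l)=V_j^Tu_j-V_l^Tu_l\qquad(j,l=0,1,2). \tag{3}$$
Lemma B gives $\|u_j-u_0\|\le C\tau^{-1}(\|u_j\|+\|u_0\|)$. Since $\|u_0\|\le C$, it follows that
$$\|u_j-u_0\|\le C/\tau. \tag{4}$$

**Step 3: test against a harmonic function.** The function
$$v=\exp\big(-\tau x_1-i\sqrt{\tau^2-r^2}\,x_2-irx_3\big)$$
is harmonic, and $u_1-u_2$ vanishes in $K\setminus\overline\Omega$. Testing (3) against $\chi v$ therefore gives
$$\int_K\chi v\,(V_1^Tu_1-V_2^Tu_2)=0 .$$
Since $|v|=e^{-\tau x_1}$, estimate (4) lets us replace both $u_1$ and $u_2$ by $u_0$, with an error $O(1/\tau)$. So
$$\int_K(V_1-V_2)^T\,vW\longrightarrow0\qquad(\tau\to\infty).$$
Now $vW\to e^{-i\xi\cdot x}(\rho,0)$ uniformly on $K$, where $\rho=(i,-1,0)$. The first three components of the limit give
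$$\int_K e^{-i\xi\cdot x}\Big[(q_1-q_2)\rho-2(\rho\cdot\nabla)\nabla(\alpha_1-\alpha_2)\Big]=0 .$$
The second term integrates to zero, because $\alpha_1-\alpha_2$ has compact support in $K$ and $\rho\cdot\xi=0$. Thus $\int_\Omega e^{-i\xi\cdot x}(q_1-q_2)=0$. As $\xi$ was arbitrary, $q_1=q_2=:q$.

The hypotheses are unchanged when $(E,s)$ and $(H,t)$ are interchanged. Hence also $p_1=p_2=:p$.

**Step 4: conclude.** Both media solve
$$\Delta s=qs+s^3t^2,\qquad \Delta t=pt+s^2t^3 .$$
So $f=(s_1-s_2,\,t_1-t_2)$ satisfies $|\Delta f|\le C|f|$. Its restriction to $K$ is in $W^{2,\infty}$ and has compact support. Extend this restriction to an element of $X_\tau$. Lemma B gives
$$\tau\|f\|\le\|\Delta f\|\le C\|f\|,$$
so $f=0$. This proves Theorem 2, and with it Theorem 1. ∎

## 4. Supplement: local data

The same four steps, combined with Isakov's reflection [6], give a local result.

**Theorem 3.** *Let $\Omega$ be a bounded Lipschitz domain contained in an open ball or half-space $O$, with $\partial O\not\subset\partial\Omega$. Put $\Gamma=\overline{\partial\Omega\setminus\partial O}$. Consider two media on $\Omega$ such that $\alpha_1-\alpha_2$, $\beta_1-\beta_2$ and their gradients vanish on $\Gamma$. Suppose that for every $H^1$ solution for the first medium with $\operatorname{supp}(\nu\times H)\subset\Gamma$, there is an $H^1$ solution for the second with the same $\nu\times H$ on $\partial\Omega$ and the same $\nu\times E$ on $\Gamma$. Then the media coincide.*

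By the reduction in Section 1, this contains the second theorem of [1]. That theorem, like the results of [2] for $C^4$ coefficients, also assumes that the coefficients have reflection-invariant extensions of the same smoothness. We avoid this assumption by allowing the reflected coefficients to have a kink. (For a stability result with local data, see [7].)

*Proof.* **Flattening.** If $O$ is a ball, choose an orientation-preserving Möbius map $\Psi$ of $\{x_3<0\}$ onto $O$ with $\Psi(\infty)\notin\partial\Omega$. Its derivative is a rotation times a smooth function $c>0$. Pulling back $E,H$ as one-forms gives solutions for the medium $(\sqrt c\,s\circ\Psi,\ \sqrt c\,t\circ\Psi)$ on the bounded domain $\Psi^{-1}(\Omega)$, and preserves the hypotheses. So we may assume that $O=\{x_3<0\}$ and $\overline\Omega\subset D$.

Fix $\xi$ off the $x_3$-axis, and rotate about that axis so that $\xi_1=0$. Extend the media to $O$ as in Section 3, then evenly in $x_3$, and then periodically from $K$.

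Let $R=\operatorname{diag}(1,1,-1)$, and let $\delta$ be surface measure on the planes $x_3\in2\pi\mathbb Z$. The extended coefficients are Lipschitz, and
$$\nabla^2\alpha_j=(\text{bounded})+\gamma_j\,e_3e_3^T\,\delta$$
with $\gamma_j$ bounded. The same form holds for $\beta_j$. Thus $V_j$ is a bounded matrix plus a bounded matrix times $\delta$. The singular part of its block $q_j-2\nabla^2\alpha_j$ is $\gamma_jR\,\delta$. We first adapt the two lemmas to such media.

**Lemma A with a kink.** The operators $B$ and $S(-\Delta+V)$ are continuous from $H^1_{\rm loc}$ to $H^{-1}_{\rm loc}$. For smooth $Z,\Phi$, one of them compactly supported, (1) reads
$$\langle BZ,M\Phi\rangle=\langle(-\Delta+V)Z,S\Phi\rangle. \tag{5}$$
This holds for mollified $\alpha,\beta$. It passes to the limit, since the first entries converge in $H^{-1}_{\rm loc}$ and the second entries in $H^1_{\rm loc}$. By density, (1) holds for all $Z\in H^1_{\rm loc}$. We need two further facts when $F$ is smooth.

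(a) *If $Z\in H^1_{\rm loc}$ and $MBZ=F$, then $BZ\in L^2_{\rm loc}$.* Write $BZ=(E,H)$. By the formula for $B$, there is $\phi\in L^2_{\rm loc}$ with $s^2E-\nabla\phi\in L^2_{\rm loc}$. The equation shows that $\nabla\cdot(s^2E)$ is smooth. So $\Delta\phi\in H^{-1}_{\rm loc}$, whence $\phi\in H^1_{\rm loc}$ and $E\in L^2_{\rm loc}$. The same argument applies to $H$.

(b) *If $U\in L^2_{\rm loc}$ and $MU=F$, then $U\in H^1_{\rm loc}$ and (2) holds in the sense of duality.* The curls and divergences of $E,H$ are in $L^2_{\rm loc}$, so $U\in H^1_{\rm loc}$. By the equation, the curls are then in $H^1_{\rm loc}$ too. Hence mollifications satisfy $U^\varepsilon\to U$ and $MU^\varepsilon\to F$ in $H^1_{\rm loc}$. Use (5) with $Z\in C_c^\infty$ and $\Phi=U^\varepsilon$, and pass to the limit.

**Lemma B with a kink.** Let $Y_\tau$ be the Banach space of those $u\in X_\tau$ that are continuous in $x_3$ with values in $L^2_{\rm loc}(\mathbb R^2)$, with norm
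$$N(u)=\sup_{x_3}\|e^{-\tau x_1}u(\cdot,x_3)\|_{L^2((-\pi,\pi)^2)} .$$
It contains $X_\tau\cap H^1_{\rm loc}$. Let $A$ be $V_j$ or $V_j^T$, and let $u\in Y_\tau$. Then $Au\in H^{-1}_{\rm loc}$, so division by $m_k$ defines $GAu\in X_\tau\cap H^1_{\rm loc}$. We claim that
$$N(GAu)\le C\tau^{-1/2}N(u). \tag{6}$$

The distribution $Au$ is an integral over $h\in(-\pi,\pi)$ of layers carried by the planes $x_3\in h+2\pi\mathbb Z$, plus one layer at $h=0$. Each layer has a density of weighted $L^2$ norm at most $CN(u)$. Apply $G$ to one layer and restrict to any horizontal plane. This multiplies the $(k_1,k_2)$ Fourier coefficient of the density by a number of modulus at most $\sum_{k_3}|m_k|^{-1}$. If $a\ge0$ is defined by $a^2=\max\{0,\ \tau^2-(k_1+\frac12)^2-k_2^2\}$, then $|\operatorname{Re}m_k|\ge(|k_3|-a)^2$. Therefore
$$\sum_{k_3}\frac1{|m_k|}\le\sum_{k_3}\frac{2}{(|k_3|-a)^2+\tau}\le C\tau^{-1/2}.$$
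Parseval's identity and Minkowski's inequality give (6).

**Steps 1 and 2.** For $U=(E,H)$ put $U^*(x)=(RE(Rx),\,-RH(Rx))$. This operation preserves $X_\tau$ and commutes with each $M_j$.

Put $\theta=\xi/|\xi|$ and $\eta=\theta\times e_1$, so that $\eta_3\ne0$. Define $W,v,\rho$ as in Section 3, with $r=|\xi|$ and the frame $(e_1,\eta,\theta)$ in place of $(e_1,e_2,e_3)$. Take $\chi$ even in $x_3$, let $U_0\in X_\tau$ equal $\chi(W+W^*)$ on $K$, and put $F=M_0U_0$. Then $F^*=F$.

By (6), the equation $Z=G(V_1Z-F)$ has a solution in $Y_\tau$, and it lies in $H^1_{\rm loc}$. Put
$$U_1=\tfrac12\big(B_1Z+(B_1Z)^*\big).$$
Then $M_1U_1=F$, and $U_1\in X_\tau\cap H^1_{\rm loc}$ by (a) and (b). Since $U_1^*=U_1$, its tangential magnetic field vanishes on $x_3=0$. The hypothesis therefore gives a matching solution $\widetilde U$ for the second medium.

Let $d\in X_\tau$ equal $\widetilde U-U_1$ in $\Omega$ and $0$ in $K\setminus\Omega$. Put $U_2=U_1+d+d^*$. The only surface term in $M_2d$ has the form $(0,J\delta)$, with $J$ tangent to the plane. Such a term changes sign under $*$. So the surface terms cancel, and $M_2U_2=F$.

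By (b), each $u_j=S_jU_j$ lies in $Y_\tau$ and (3) holds. Then (6) gives $N(u_j-u_0)\le C\tau^{-1/2}$.

**Step 3.** In $K$, the difference $u_1-u_2$ is supported in $\overline\Omega\cup R\overline\Omega\subset D$. Testing (3) against $\chi v$ as before yields
$$\int_K(V_1-V_2)^T\,v\,(W+W^*)\longrightarrow0,$$
where $V_1-V_2$ is now a measure. Consider the first three components. As in Section 3, the term with $W$ tends to $\rho\int_Ke^{-i\xi\cdot x}(q_1-q_2)$. For the other term we have, uniformly on $K$,
$$vW^*=e^{-2i\lambda\eta_3x_3}\,e^{-i\xi\cdot x}(R\rho,0)+o(1).$$
Against the bounded part of $(V_1-V_2)^T$ this tends to zero, by the Riemann–Lebesgue lemma. Against the singular part it tends to $\rho\int_Ke^{-i\xi\cdot x}(\gamma_1-\gamma_2)\delta$, because $R^2=I$.

So the measure $q_1-q_2+(\gamma_1-\gamma_2)\delta$, restricted to $D$, has vanishing Fourier transform off the $x_3$-axis, and hence everywhere. In particular $q_1=q_2$ in $\Omega$. Now interchange the two fields in $W$ and read the last three components. The computation is the same, with $\beta$ in place of $\alpha$ and the opposite sign for the extra surface term. It gives $p_1=p_2$ in $\Omega$.

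**Step 4.** We now have $|\Delta f|\le C|f|$ in $K\cap O$, where $f=(s_1-s_2,\,t_1-t_2)$. Let $\psi(x_3)$ be smooth, equal to $1$ for $x_3\le-\varepsilon$ and to $0$ for $x_3\ge-\varepsilon/2$. Apply Lemma B to $\psi f|_K$, with $x_3$ in place of $x_1$. This gives
$$(\tau-C)\,\|e^{-\tau x_3}\psi f\|_{L^2(K)}\le C_\varepsilon e^{\tau\varepsilon}.$$
Letting $\tau\to\infty$ shows that $f=0$ in $K\cap\{x_3<-\varepsilon\}$. Since $\varepsilon>0$ is arbitrary, $f=0$ in $\Omega$. ∎
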